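\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage{algpseudocode,algorithm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Claim}{Claim}

\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\spa}{span}

\begin{document}
\title{A Short Proof for the Random Assignment\\ Matroid Secretary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{random assignment model} of the matroid secretary problem, a
hidden list of weights is distributed at random over the elements of a known
matroid, and the elements then arrive in random order. Soto [SODA 2011] used
the principal partition of the matroid to obtain a $2e^2/(e-1)$-competitive
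algorithm that only compares weights. We give a short, elementary proof of
this theorem, with ratio $4$. The algorithm rejects the first half of the
stream. At each later arrival it lends previously seen weights, at random, to
the elements still to come, and accepts the new element if the greedy
procedure would. The analysis consists of one counting lemma and a telescoping
sum. It uses neither a decomposition of the matroid nor the reversible updates
behind the recent proof of the matroid secretary conjecture.
\end{abstract}

\section{Introduction}

The classical \emph{secretary problem} asks for the best of $n$ candidates
who appear in random order, each of whom must be hired or dismissed on the
spot. A rule of Lindley~\cite{lindley} and Dynkin~\cite{dynkin} succeeds with
probability at least $1/e$. In the \emph{matroid secretary problem} of
Babaioff et al.~\cite{bik}, the candidates are the weighted elements of a
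matroid, any independent set may be hired, and the goal is a large total
weight. Two assumptions on the origin of the weights concern us here.
\begin{compactitem}
\item \textbf{Random assignment model:} The adversary supplies only the list
of weights. They are matched to the elements uniformly at random.
\item \textbf{Zero information model:} The adversary also decides which
element gets which weight.
\end{compactitem}

Babaioff et al.\ asked for a constant competitive ratio in both models.
Soto~\cite{soto11} settled the first one with ratio $2e^2/(e-1)\approx 8.60$,
and later lowered the ratio to about $5.7187$~\cite{soto13}. His proof treats
uniformly dense matroids first, splits a general matroid into uniformly dense
minors along its principal sequence, and bounds the loss caused by the split.
Constant ratios were then obtained for adversarial arrival order by Oveis
Gharan and Vondr\'ak~\cite{ov}, and for an unknown matroid by Santiago et
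al.~\cite{ssz}. Both works also rely on densities.

The zero information model was settled in 2026. Singla~\cite{singla} obtained
ratio $4$, Abdi et al.~\cite{abhm} independently obtained ratio $64$, and
Huang~\cite{huang} reached the optimal ratio $e$; these works are merged
in~\cite{merged}. Singla's result implies Soto's theorem, and its streamlined
proof in \cite[Section~2]{merged} is the simplest earlier route to that
theorem that we know. The algorithm there replays the sample, interleaved with
the real arrivals, and updates a reference set whenever this does not disturb
the greedy status of a processed element. The analysis inverts these updates
to show that the reference set is uniform and independent of the simulated
order. It then studies the element that an optimum element displaces from a
greedy base.

\paragraph{Main Result}
We prove Soto's theorem directly, for every matroid and with ratio $4$
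(Theorem~\ref{thm:main}). Like his algorithm, ours knows the matroid in
advance, runs in polynomial time, and only compares weights already seen.

The proof follows one quantity, the expected optimum $\mu$ of what is left of
the matroid. When $m$ elements remain, the algorithm gains $\mu/m$ in
expectation, while $\mu$ drops by at most $2\mu/m$. So the algorithm collects
at least half of the value left after the sample, and that value is at least
half of the optimum. There is no reference set, no simulated order and nothing
to invert, and we never need to know how a greedy base reacts to a change of
its input. This economy comes from the random assignment: we do not reprove
the stronger results of~\cite{singla,merged}.

\paragraph{Related Techniques}
The ingredients have precedents, and our contribution is to combine them.
Using a random subset of past values as a fresh sample is an idea of Correa et
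al.~\cite{cdfs}, and in rank one our algorithm is a variant of their stopping
rule. Solving an offline problem at each arrival, so that the new element
earns an average share of the solution, is the method of Kesselheim et
al.~\cite{krtv}. The expected optimum of a contracted matroid is the potential
used, for known distributions, by Kleinberg and Weinberg~\cite{kw} and by
Ehsani et al.~\cite{ehks}. Versions of the contraction half of
Lemma~\ref{lem:minor} appear in those two papers and in the analysis of
Residual Random Greedy by Buchbinder et al.~\cite{bfns}. No result of these
papers is used below.

\section{The Random Assignment Model}

We use only the basic properties of rank, span, minors and the greedy
procedure; see Oxley~\cite{oxley}. A matroid $\N$ has ground set $E(\N)$ and
rank function $r_\N$. We abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to
$X+x$ and $X-x$.

The algorithm is given a matroid $\M$ on a set $E$ of $n$ elements, possibly
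with loops. An adversary fixes a hidden list $W$ of weights
$w_1\geq\dots\geq w_n\geq 0$, and $w:E\to W$ is a uniformly random bijection.
The elements arrive in a uniformly random order independent of $w$.
Equivalently, the stream of elements and the stream of weights are independent
uniform permutations of $E$ and $W$. The algorithm may compare the weights
that have arrived. It must accept or reject each element on arrival, keeping
the accepted set $\ALG$ independent.

Ties are broken by giving the elements independent uniform tags in $[0,1]$. By
symmetry, the resulting ranking of $E$ is uniform and independent of the
arrival order. We may therefore regard the entries of $W$ as $n$ distinct
objects, strictly ordered by their indices.

For nonnegative weights $v$, let $\opt(\N,v)$ be the largest weight of an
independent set of $\N$. It is attained by the \emph{greedy base}, built by
scanning the elements from heaviest to lightest and keeping each one that
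preserves independence. This base contains a maximal independent subset of
every prefix of the scan, so
\begin{equation}\label{eq:levels}
\opt(\N,v)=\int_0^\infty r_\N\bigl(\{y\in E(\N): v(y)>\theta\}\bigr)\,d\theta .
\end{equation}

A \emph{random assignment} for a minor $\N$ of $\M$ is a uniformly random
injection $v$ from $E(\N)$ into the whole list $W$. Its restriction to a minor
of $\N$ is a random assignment for that minor. Define
\[
\mu(\N)=\E_v[\opt(\N,v)].
\]
An algorithm is \emph{$\alpha$-competitive} if
$\alpha\,\E[w(\ALG)]\geq\mu(\M)$ for every $W$. Such a guarantee also covers
i.i.d.\ weights from a known or unknown distribution, by conditioning on the
multiset of values drawn.

\section{Single-element minors}

Let $G$ be an independent set of a matroid $\N$. For $x\in E(\N)$, let
$\N_{G,x}$ be the contraction $\N/x$ if $x\in G$, and the deletion
$\N\setminus x$ otherwise. On average over $x$, this operation costs little.

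\begin{lem}\label{lem:minor}
Let $\N$ be a minor of $\M$ with $m\geq 1$ elements and let $G$ be a fixed
independent set of $\N$. If $x$ is uniform in $E(\N)$, then
$\E_x[\mu(\N_{G,x})]\geq(1-2/m)\,\mu(\N)$.
\end{lem}

\begin{proof}
Let $X\subseteq E(\N)$ and let $J$ be a maximal independent subset of $X$. The
rank of $J-x$ in $\N_{G,x}$ is $|J-x|$ if $x\notin G$, and $r_\N(J+x)-1$ if
$x\in G$. So it is always at least $|J|-1$, and it equals $|J|$ unless $x$
lies in $J$ or in $G\cap\spa_\N(J)$. Both sets are independent subsets of
$\spa_\N(J)$, so each has at most $|J|$ elements. Hence
\[
\E_x\bigl[r_{\N_{G,x}}(X-x)\bigr]\geq |J|-\frac{2|J|}{m}
=\Bigl(1-\frac2m\Bigr)r_\N(X).
\]
Fix an injection $u:E(\N)\to W$, take $X=\{y:u(y)>\theta\}$ and integrate over
$\theta$. By~\eqref{eq:levels}, we get
$\E_x[\opt(\N_{G,x},u)]\geq(1-2/m)\opt(\N,u)$. Now average over all $u$.
\end{proof}

\section{A $4$-competitive algorithm for general matroids}

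Algorithm~\ref{alg} contracts the elements it accepts and deletes those it
rejects. Thus $\M_m$ below is the matroid $\M/\ALG$ restricted to the unseen
elements, at the moment when $m$ of them remain.

\begin{algorithm}[ht]
\caption{for a matroid $\M$ on $n$ elements with randomly assigned weights.}
\label{alg}
\begin{algorithmic}[1]
\State Let $h=\lceil n/2\rceil$. Reject the first $n-h$ elements, and let $R$
be the set of the other $h$.
\State $\ALG\gets\emptyset$ and $\M_h\gets\M|_R$.
\For{$m=h,h-1,\dots,1$}
\State Receive the next element $x$ and set $v(x)=w(x)$.
\State\label{line:lend}Choose a fresh uniform injection $\varphi$ from
$E(\M_m)-x$ to the elements seen before $x$.
\State Set $v(y)=w(\varphi(y))$ for all $y\in E(\M_m)-x$.
\State Compute the greedy base $G$ of $\M_m$ for the weights $v$.
\State If $x\in G$, add $x$ to $\ALG$ and set $\M_{m-1}\gets\M_m/x$.
Otherwise set $\M_{m-1}\gets\M_m\setminus x$.
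\EndFor
\State Return $\ALG$.
\end{algorithmic}
\end{algorithm}

Line~\ref{line:lend} is possible because $n-m\geq m-1$ elements precede $x$.
An accepted element lies in $G$, so it is not a loop of $\M/\ALG$, and $\ALG$
stays independent. All values of $v$ are weights already seen, so computing
$G$ needs only comparisons among them. In total the algorithm makes $O(n^2)$
independence tests in $\M$.

\begin{thm}\label{thm:main}
For every matroid $\M$, Algorithm~\ref{alg} is $4$-competitive in the random
assignment model. In particular, it is $2e^2/(e-1)$-competitive.
\end{thm}

\begin{proof}
Fix a round $m$ and condition on the \emph{history} before it: the sequence of
the first $n-m$ elements, the relative order of their weights, and the earlier
injections $\varphi$. We do not condition on the weights themselves. Since the
algorithm only makes comparisons, the history determines $\N=\M_m$.

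\begin{Claim}\label{claim}
Given the history, $x$ is uniform in $E(\N)$, and $v$ is a random assignment
for $\N$ that is independent of $x$.
\end{Claim}

\begin{proof}
The element $x$ is uniform because the arrival order is. Condition on $x$ as
well, and let $D\subseteq W$ be the set of the first $n-m$ weights. All we
know about the stream of weights is the relative order of its first $n-m$
terms. Each choice of $D$ and of $w(x)\in W\setminus D$ extends to exactly
$(m-1)!$ streams with this relative order, so the pair $(D,w(x))$ is uniform.
The other values of $v$ are drawn from $D$ uniformly without replacement.
Hence all injections $v:E(\N)\to W$ are equally likely, whatever $x$ is.
\end{proof}

The base $G$ is determined by $v$, so $x$ is independent of the pair $(v,G)$.
The weight $g_m$ collected in this round is $v(x)$ if $x\in G$, and $0$
otherwise. Therefore
\[
\E[g_m\mid\text{history}]=\frac{\E[v(G)\mid\text{history}]}{m}
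=\frac{\mu(\N)}{m}.
\]
Moreover $\M_{m-1}=\N_{G,x}$, so Lemma~\ref{lem:minor}, applied to each
possible $G$, gives
\[
\E[\mu(\M_m)-\mu(\M_{m-1})\mid\text{history}]\leq\frac{2\mu(\N)}{m}
=2\,\E[g_m\mid\text{history}].
\]
Take expectations and sum over $m=1,\dots,h$. Since $\M_0$ is empty, we obtain
$\E[\mu(\M_h)]\leq 2\,\E[w(\ALG)]$.

Finally, let $\OPT$ be the greedy base of $\M$ for $w$. The random set $R$ is
independent of $w$ and contains each element with probability $h/n\geq 1/2$.
Thus
\[
2\,\E[w(\ALG)]\geq\E[\mu(\M|_R)]=\E[\opt(\M|_R,w)]
\geq\E[w(\OPT\cap R)]\geq\frac{\mu(\M)}{2}.\qedhere
\]
\end{proof}

\end{document}
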